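\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\ct}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
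\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Hypersurfaces without conics]{The hyperbolicity of a very general hypersurface without conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a very general hypersurface of general type in $\P^n$ is algebraically hyperbolic outside the union of its lines if and only if its degree is at least $(3n-1)/2$, that is, if and only if it contains no conic. This lowers a bound of Coskun and Riedl to its optimal value in every dimension. In particular, the very general septic fourfold is algebraically hyperbolic outside its finitely many lines.
\end{abstract}
\maketitle

\section{Introduction}

A projective variety is algebraically hyperbolic outside a closed subset if there is $\varepsilon>0$ such that
\begin{equation}\label{eq:hyp}
2g(C)-2\ge \varepsilon \deg(C)
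\end{equation}
for every integral curve $C$ not contained in this subset, where $g(C)$ is the geometric genus. The inequality was introduced by Demailly \cite{Dem} as an algebraic counterpart of Kobayashi hyperbolicity. Following Lang \cite{Lan}, one expects it to hold outside a proper closed subset on every variety of general type, and one would like to identify the smallest such subset.

Here we determine when this subset is the obvious one for a very general hypersurface. We first fix the notation and recall what is known. We work over the complex numbers. Let $n\ge3$, and let $X\subset\P^n$ be a very general hypersurface of degree $d$. We assume that it is of general type, that is, $d\ge n+2$. Denote by $L_X$ the union of the lines contained in $X$. It is a proper closed subset, empty exactly when $d\ge 2n-2$, and it has to be excluded from \eqref{eq:hyp}.

When $d\ge 2n-2$, the inequality holds for all curves. This results from the work of Clemens \cite{Cle}, Ein \cite{Ein}, Voisin \cite{Voi}, Pacienza \cite{Pac04}, Clemens and Ran \cite{ClR}, Coskun and Riedl \cite{CR19}, and Yeong \cite{Yeo}. The last case, that of the sextic threefold, was recently settled by Lou and Zhao \cite{LZ}.

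In the presence of lines, Coskun and Riedl \cite{CR22}, building on \cite{ClR}, proved that $X$ is algebraically hyperbolic outside $L_X$ when $d\ge(3n+2)/2$. They also showed that lines are the only rational curves when $d\ge 3n/2$, improving on Riedl and Yang \cite{RY}. On the other hand, conics only appear for $d\le(3n-2)/2$. This leaves the question of whether they are the only obstruction.

\medskip

Our main result answers it affirmatively.

\begin{theorem}\label{thm:main}
Let $X\subset \P^n$ be a very general hypersurface of degree $d\ge n+2$, with $n\ge 3$. Then $X$ is algebraically hyperbolic outside $L_X$ if and only if
\[
d\ge \frac{3n-1}{2}.
\]
\end{theorem}

When $d=2n-3$, the hypersurface has finitely many lines, and we obtain the following.

\begin{corollary}\label{cor:finite}
Let $n\ge5$. On a very general hypersurface of degree $2n-3$ in $\P^n$, the inequality \eqref{eq:hyp} holds, for some $\varepsilon>0$, for every integral curve other than the finitely many lines. In particular, these lines are its only curves of geometric genus at most $1$.
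\end{corollary}

The bound in \cite{CR22} gives this statement for $n\ge 8$, and Pacienza \cite{Pac03} had shown for $n\ge6$ that the lines are the only rational curves. For the septic fourfold, Cotterill \cite{Cot} had extended the verification of this last property up to degree $16$. Since $n+2\ge(3n-1)/2$ for $n\le 5$, we also get a complete answer in low dimension.

\begin{corollary}\label{cor:low}
A very general hypersurface of general type of dimension at most $4$ is algebraically hyperbolic outside the union of its lines.
\end{corollary}

We do not compute the constant $\varepsilon$. Nor do we treat the range $n+2\le d<(3n-1)/2$, where the exceptional set is necessarily larger than $L_X$.

The proof starts from the variational method of \cite{Cle,Ein,Voi}, which bounds the genus of a curve in terms of its conormal bundle. The use of the linear group to produce lines of high contact is due to Voisin \cite{Voi}, and was developed in \cite{Pac03,ClR}. The idea of bounding the degree of a curve by that of a scroll containing it comes from \cite{CR19}. To these we add a comparison of Harder--Narasimhan filtrations. Apart from a borderline case on the septic fourfold, it shows that either the conormal spaces are concentrated on a line or a plane, or the curve lies in a family of planes whose degree is bounded by the genus. In the first situation we lift the curve to a flag variety and make the comparison again. In the second we apply a height inequality for curves over function fields.

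\medskip

Section \ref{sec:slopes} collects the facts on slopes and apolarity that we need. In Section \ref{sec:conormal} we define the conormal bundles, and in Section \ref{sec:height} we bound the degree of a curve lying in a family of plane sections. Section \ref{sec:osc} deals with osculating lines and planes. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries on slopes and apolarity}\label{sec:slopes}

Let $C$ be a smooth connected projective curve. Subbundles are always saturated. The \emph{slopes} of a vector bundle $\cA$ on $C$ are those of its Harder--Narasimhan filtration, the extreme ones being $\mu_{\min}(\cA)$ and $\mu_{\max}(\cA)$. We write $\cA_{\ge t}$ for the step of this filtration that collects the slopes $\ge t$. Every morphism $\cA\to\cB$ sends $\cA_{\ge t}$ into $\cB_{\ge t}$, and $\mu_{\min}$ and $\mu_{\max}$ are additive on tensor products, see \cite[\S6.4]{Laz}. If a subbundle of a trivial bundle has degree $-\sigma$, then its slopes lie in $[-\sigma,0]$ and those of the quotient lie in $[0,\sigma]$.

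The hypothesis of the next lemma is of the same kind as the semistability condition for quiver representations \cite{Kin}.

\begin{lemma}\label{lem:slope}
Let $\Phi$ be a vector space of morphisms $\cA\to\cB$ and $\lambda>0$. Suppose that $\rk(\cF)\le\lambda\rk(\Phi\cF)$ for every subbundle $\cF\subset\cA$, where $\Phi\cF$ is the sum of the images of $\cF$. Then the function $u(t)=\lambda\rk(\cB_{\ge t})-\rk(\cA_{\ge t})$ is nonnegative and, for $m\le\mu_{\min}(\cB)$,
\[
0\le\int_m^\infty u(t)\,dt\le \lambda(\deg\cB-m\rk\cB)-(\deg\cA-m\rk\cA).
\]
In particular, if $\rk\cA=\lambda\rk\cB$, then $\deg\cA\le\lambda\deg\cB$.
\end{lemma}

\begin{proof}
The inclusion $\Phi\cA_{\ge t}\subset\cB_{\ge t}$ gives $u\ge0$. For any bundle $\cA$ we have $\deg\cA-m\rk\cA\le\int_m^\infty\rk(\cA_{\ge t})\,dt$, with equality when $m\le\mu_{\min}(\cA)$. The statement follows by applying this to $\cA$ and to $\cB$.
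\end{proof}

Let $\P^n$ be the space of lines of a vector space $V$. We use the same letter for a point and for a vector representing it, and likewise for a linear subspace and its cone. Dimensions of linear subspaces of $\P^n$ are projective. Let $S_j$ be the space of forms of degree $j$ on $V$, and $D_j=S_j^*\simeq\Sym^jV$. The \emph{contraction} of $G\in D_d$ by $P\in S_{d-j}$ is the element $P\ct G\in D_j$ defined by $\langle P\ct G,P'\rangle=\langle G,PP'\rangle$. We say that $P$ \emph{kills} $G$ if $P\ct G=0$. We write $p^j\in D_j$ for the evaluation at $p$, and $D_j(\Lambda)\simeq\Sym^j\Lambda$ for the functionals that factor through the restriction to a linear subspace $\Lambda$.

\begin{definition}
Let $F$ be a subspace of $D_d/\langle p^d\rangle$, with preimage $\wt F\subset D_d$. For $1\le j\le d$, we denote by $r_j(F)$ the dimension of the span of $S_{d-j}\ct\wt F$ in $D_j/\langle p^j\rangle$.
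\end{definition}

The forms of degree $j$ that kill $\wt F$ have codimension $r_j(F)+1$. In particular, $r_1(F)$ is the dimension of the smallest linear subspace $\Lambda$ with $\wt F\subset D_d(\Lambda)$. We call it the \emph{support} of $F$. It contains $p$, and it has positive dimension if $F\ne0$.

\begin{lemma}\label{lem:finite}
Let $\Lambda$ have dimension $a$, and let $U\subset D_d(\Lambda)$ be killed by a regular sequence of $a$ forms on $\Lambda$ of degrees $e_1,\dots,e_a$. If $\sum_i(e_i-1)\le j\le d$, then the forms of degree $j$ that kill $U$ have codimension at least $\dim U$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of the coordinate ring of $\Lambda$ by the ideal of the forms that kill $U$, so that $\dim A_d=\dim U$. For a general linear form $x$, the ring $A/xA$ is a quotient of an Artinian complete intersection of socle degree $\sum_i(e_i-1)$. Hence $A_d=x^{d-j}A_j$.
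\end{proof}

Now let $p\colon C\to\P^n$ be a morphism. Write $\cO(1)$ for the pullback of the hyperplane bundle and $h$ for its degree. The quotient
\[
\cQ_j=(D_j\otimes\cO_C)/\cO(-j)
\]
is globally generated of degree $jh$, and contraction by $S_{d-j}$ gives a space of morphisms $\cQ_d\to\cQ_j$. We always apply Lemma \ref{lem:slope} to these morphisms. For a subbundle $\cF\subset\cQ_d$, let $r_j(\cF)$ be the value of $r_j$ on its general fiber. If $\mu_{\min}(\cF)\ge t>0$, then the contractions of $\cF$ lie in $(\cQ_j)_{\ge t}$, and so
\begin{equation}\label{eq:growth}
t\,r_j(\cF)\le jh.
\end{equation}

A \emph{family of $a$-planes} along $C$ is a subbundle $\cS\subset V\otimes\cO_C$ of rank $a+1$ containing $\cO(-1)$. Its \emph{degree as a family} is $\sigma=-\deg\cS\ge 0$. We set $\cQ_j(\cS)=\Sym^j\cS/\cO(-j)\subset\cQ_j$.

\begin{lemma}\label{lem:ann}
Let $\cF\subset\cQ_d(\cS)$ be a subbundle with $\mu_{\min}(\cF)\ge\mu_{\max}(\cQ_1(\cS))-\eta$, where $\eta\ge0$. Let $1\le k<d$ and $b=\eta\dim S_k$. Then at least one of the following holds:
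\begin{enumerate}
\item there is a subbundle $\cK\subset S_k\otimes\cO_C$ of forms vanishing at $p$, of corank at most $r_k(\cF)+1$ and of degree at least $-b$;
\item $\deg\cF\le kh+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cK$ be the kernel of the morphism
\[
S_k\otimes\cO_C\longrightarrow \mathcal{H}om(S_{d-k-1}\otimes\cF,\cQ_1(\cS)),\qquad q\longmapsto(P\otimes G\mapsto qP\ct G).
\]
The slopes of the target are at most $\eta$, and so $\deg\cK\ge-b$. Let $\wt\cF\subset D_d\otimes\cO_C$ be the preimage of $\cF$. The forms that kill $\wt\cF$ lie in $\cK$, which gives the bound on the corank.

Suppose that the forms in $\cK$ do not all vanish at $p$. The bundle $\cK\otimes(\det\cK)^{-1}$ is an exterior power of $\cK^*$, hence globally generated. Thus there is a morphism $q\colon\det\cK\to\cK$ with $q(p)\not\equiv0$. For $G\in\wt\cF$, the element $q\ct G$ is killed by all the linear forms vanishing at $p$, so it is a multiple of $p^{d-k}$. We obtain a nonzero morphism $\wt\cF\to\cO(k-d)\otimes(\det\cK)^{-1}$. Its kernel lies in a trivial bundle. Hence $\deg\wt\cF\le(k-d)h+b$, which is (2).
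\end{proof}

\section{The conormal bundle of a family of curves}\label{sec:conormal}

In this section we deform a curve with the hypersurface, and derive two lower bounds for its genus. For $f\in S_d$, let $X_f$ be its set of zeros.

\begin{definition}
An \emph{invariant family} is an irreducible closed $\GL(V)$-invariant subvariety $\cY$ of $\{(f,p)\in S_d\times\P^n\mid f(p)=0\}$ that dominates $S_d$ and has dimension $\dim S_d+1$.
\end{definition}

\begin{lemma}\label{lem:family}
Fix integers $h$ and $g$. Suppose that, for $f$ in a dense subset of $S_d$, the hypersurface $X_f$ contains an integral curve of degree $h$ and geometric genus $g$ not contained in $L_{X_f}$. Then there is an invariant family such that all the components of its general fiber over $S_d$ are curves with these properties.
\end{lemma}

\begin{proof}
Such curves form a constructible subset of finite type of the relative Hilbert scheme. Choose an irreducible locally closed part $T$ of it that dominates $S_d$. A general form has a finite stabilizer in $\GL(V)$. Hence a general affine subspace $B\subset S_d$ of codimension $\dim\GL(V)$ has a dense orbit, and its general point lies in the image of $T$. Take an irreducible $B'\subset T$ that is generically finite and dominant over $B$. Then $\GL(V)\times B'\to S_d$ is generically finite and dominant, and we let $\cY$ be the closure of the union of the translates of the curves parametrized by $B'$.
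\end{proof}

Fix an invariant family $\cY$ and a general point $(f,p)$ of it. The fiber $Z\subset S_d$ of $\cY$ over $p$ has codimension $n-1$ and is invariant under the stabilizer of $p$. It is irreducible, because this group is connected. Its conormal space $\wt E\subset D_d$ at $f$ contains $p^d$, and we set
\[
E=\wt E/\langle p^d\rangle,\qquad \dim E=n-2.
\]

Suppose moreover that we are given an equivariant rational map assigning to $(f,p)\in\cY$ an $a$-plane $\Lambda$ through $p$. The fiber $Z'\subset Z$ of its graph over the flag $(p,\Lambda)$ is irreducible of codimension $n-1+a(n-a)$ in $S_d$. Let $\wt E'\supset\wt E$ be its conormal space at $f$, and set
\[
\wt N=\wt E'\cap D_d(\Lambda),\qquad N=\wt N/\langle p^d\rangle,\qquad e=\dim(N\cap E).
\]
Thus $N\cap E$ is the part of $E$ with support in $\Lambda$. By generic smoothness, $\wt N$ is the conormal space at $f|_\Lambda$ of the image of $Z'$ under restriction to $\Lambda$. Consider the map
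\[
\beta\colon N\longrightarrow\Hom(\Lambda/p,V/\Lambda)^*,\qquad \beta(G)(l\otimes w)=\langle G,l\,\partial_wf\rangle,
\]
where $l$ is a linear form vanishing at $p$ and $w\in V$. It is well defined by part (1) of the next lemma. Let $\Xi\subset\Hom(\Lambda/p,V/\Lambda)$ be the annihilator of its image, and $\delta=\dim\Xi$. For $\xi=\sum_i l_i\otimes w_i$ and $G\in N$, put
\[
\xi G=\sum_i(l_i\ct G)\otimes w_i\in D_{d-1}(\Lambda)\otimes V/\Lambda.
\]

\begin{lemma}\label{lem:beta}
With this notation, the following hold.
\begin{enumerate}
\item Let $l$ be a linear form vanishing at $p$. Then $\langle G,l\,\partial_wf\rangle=0$ if $G\in\wt E$ and $w\in V$, and also if $G\in\wt N$ and $w\in\Lambda$.
\item We have $\dim N=e+a(n-a)-\delta$. Every subspace $F\subset N$ satisfies
\[
\dim F\le\dim(F\cap E)+(n-a)\,r_1(F).
\]
\item The elements $\xi G$ with $\xi\in\Xi$ and $G\in N\cap E$ span a space of dimension at most $n-2-e+\delta$.
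\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphism $l\otimes w$ acts on $f$, up to sign, as $l\,\partial_wf$. It lies in the Lie algebra of the stabilizer of $p$, and in that of the stabilizer of $(p,\Lambda)$ when $w\in\Lambda$. This proves (1).

The translates of $Z'$ under the stabilizer of $p$ are dense in $Z$. Hence the tangent space of $Z$ at $f$ is spanned by that of $Z'$ and by the forms $l\,\partial_wf$. It follows that $\ker\beta=N\cap E$. Since $\langle G,l\,\partial_wf\rangle=l(\partial_wf\ct G)$, the space $\beta(F)$ has dimension at most $(n-a)r_1(F)$. This proves (2).

For (3), let $Z''$ be the set of the elements of $Z'$ with the same restriction to $\Lambda$ as $f$. Its tangent space at $f$ has codimension
\begin{equation}\label{eq:corank}
\dim\wt E'-\dim\wt N=n-2-e+\delta
\end{equation}
in the space of forms vanishing on $\Lambda$. Along $Z''$ the space $N$ is constant, and near $f$ so is the rank of $\beta$. Hence the derivative of $\beta$ along a tangent vector $v$ sends its kernel into its image. This means that $\sum_i\langle G,l_i\,\partial_{w_i}v\rangle=0$ for $G\in N\cap E$ and $\sum_i l_i\otimes w_i\in\Xi$. In other words, the normal derivative of $v$ along $\Lambda$ is annihilated by all the $\xi G$. Since the normal derivative of a form vanishing on $\Lambda$ is arbitrary, (3) follows from \eqref{eq:corank}.
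\end{proof}

Let now $f$ be general, and let $p\colon C\to X_f$ be the normalization of a component of the fiber of $\cY$ over $f$, of degree $h$ and genus $g$. The spaces $E$, $\Lambda$ and $N$ attached to the general point of $C$ extend to subbundles
\[
\cE\subset\cQ_d,\qquad\cS\subset V\otimes\cO_C,\qquad\cN\subset\cQ_d(\cS).
\]
Set $\sigma=-\deg\cS$ and $\kappa=d-n-1$.

\begin{proposition}\label{prop:genus}
We have that
\begin{align}
2g-2&\ge\kappa h-\deg\cE,\label{eq:first}\\
2g-2&\ge(d-a-1)h-(2n-2-e+\delta)\,\sigma-\deg\cN.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Let $M$ be either $\P^n$ or the variety of flags $(p,\Lambda)$. Take a resolution of $\cY$ on which the map to $M$ is a morphism. This morphism is dominant by equivariance. The curve $C$ is a component of a general fiber of the resolution over $S_d$, and so its normal bundle there is $S_d\otimes\cO_C$.

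Let $\cB$ be the quotient of $T_M|_C$ by the saturation of $T_C$. Then $\deg\cB\le\deg T_M|_C+2g-2$, and the differential gives a generically surjective morphism $S_d\otimes\cO_C\to\cB$. Its kernel at a general point is the tangent space of $Z$, respectively of $Z'$. Thus the saturation of $\cB^*$ in $D_d\otimes\cO_C$ is the subbundle $\cA$ with general fiber $\wt E$, respectively $\wt E'$, and
\[
2g-2\ge-\deg\cA-\deg T_M|_C.
\]

For $M=\P^n$ we have $\deg\cA=\deg\cE-dh$, which gives \eqref{eq:first}. For the flag variety, $\deg T_M|_C=(a+1)h+n\sigma$. The subbundle $\cA\cap\Sym^d\cS$ has degree $\deg\cN-dh$. The quotient of $\cA$ by it has rank \eqref{eq:corank}, and contraction embeds it into a sum of copies of $(V\otimes\cO_C)/\cS$. Its slopes are therefore at most $\sigma$, and \eqref{eq:second} follows.
\end{proof}

\section{The degree of a curve in a family of plane sections}\label{sec:height}

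Here we show that a curve lying in a family of planes of small degree has small degree itself, unless its genus is large. From now on, except in Proposition \ref{prop:conic}, we assume that $d\ge n+2$ and $2d\ge3n-1$. Equivalently,
\begin{equation}\label{eq:range}
\kappa\ge1\qquad\text{and}\qquad n-2\le2\kappa+1.
\end{equation}
By a \emph{conic} we mean any divisor of degree $2$ in a plane, possibly reducible or nonreduced.

\begin{lemma}\label{lem:general}
A general hypersurface $X$ of degree $d$ contains no conic and no twisted cubic. Every integral plane curve in $X$ other than a line has geometric genus at least $2$.
\end{lemma}

\begin{proof}
Conics depend on $3n-1$ parameters and impose $2d+1\ge 3n$ conditions. Twisted cubics depend on $4n$ parameters and impose $3d+1>4n$ conditions. In particular $X$ contains no plane.

For $3\le k\le d$, the integral curves of degree $k$ and geometric genus at most $1$ in a given plane depend on at most $3k$ parameters \cite{HM}. Each of them imposes $kd-k(k-3)/2$ conditions. The difference
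\[
kd-k(k-3)/2-3k-3(n-2)
\]
is concave in $k$. It equals $3\kappa$ for $k=3$, and it is at least $(n^2-5n+10)/2$ for $k=d$. Hence it is positive.
\end{proof}

For the rest of this section, $X=X_f$ is as in Lemma \ref{lem:general}, and $p\colon C\to X$ is the normalization of an integral curve of degree $h$ and geometric genus $g$ not contained in $L_X$. We fix a real number $\gamma$ with
\[
\gamma>0\qquad\text{and}\qquad\gamma\ge2g-2.
\]

\begin{lemma}\label{lem:bezout}
Let $\cS$ be a family of lines or planes along $C$, and $H$ the pullback of the hyperplane class to $\P(\cS)$. Let $\Sigma\subset\P(\cS)$ be an integral surface containing the section $p$, whose general fiber over $C$ is a line or a conic. Then $h\le d\,(H^2\cdot\Sigma)$. In particular, $h\le d\sigma$ for a family of lines.
\end{lemma}

\begin{proof}
The form $f$ does not vanish identically on $\Sigma$, because $X$ contains no conic and $p(C)\not\subset L_X$. It cuts out an effective $1$-cycle containing the section $p$, and $H$ is nef.
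\end{proof}

For planes we need the following height inequality. Let $\Sigma\to B$ be a relatively minimal semistable fibration of genus $q\ge2$ over a smooth projective curve, with at most $s$ singular fibers, and let $P$ be a section. Then
\begin{equation}\label{eq:tan}
K_{\Sigma/B}\cdot P\le(2q-1)\max(0,\,2g(B)-2+s).
\end{equation}
For a nonisotrivial fibration, this follows from Tan's inequality $K_{\Sigma/B}\cdot P\le(2q-1)(2g(B)-2+s)-K_{\Sigma/B}^2$ \cite[Theorem A]{Tan}, since $K_{\Sigma/B}^2\ge0$. An isotrivial semistable fibration becomes a product after an \'etale base change, and then \eqref{eq:tan} follows from the Hurwitz formula.

\begin{proposition}\label{prop:height}
There is a constant $c$, depending only on $X$, with the following property. Let $\cK\subset S_k\otimes\cO_C$ be a subbundle of degree $-b$ consisting of forms vanishing at $p$. Suppose that either $k=1$ and its corank is at most $3$, or $k=2$ and its corank is at most $7$. Then
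\[
h\le c\,(b+\gamma).
\]
In particular, $h\le c\,(\sigma+\gamma)$ for every family of lines or planes along $C$.
\end{proposition}

\begin{proof}
Let $\G$ be one of the finitely many Grassmannians of subspaces of $S_k$ involved. Denote by $A$ its Pl\"ucker class and by $H$ the hyperplane class of $X$. Let $I\subset\G\times X$ be the set of pairs $(K,x)$ such that $K$ vanishes at $x$. The bundle $\cK$ lifts $p$ to a morphism $C\to I$ with $A\cdot C=b$.

An irreducible variety of positive dimension that imposes at most $7$ conditions on quadrics either lies in a plane or is a twisted cubic. By Lemma \ref{lem:general}, every component of a fiber of $I\to\G$ is therefore a point, a line, or a curve of geometric genus at least $2$.

By Noetherian induction, it is enough to find, for each irreducible closed $Y\subset I$, a dense open subset $Y^\circ$ and a constant that works for the lifts contained in $Y$ and meeting $Y^\circ$. Let $T$ be the image of $Y$ in $\G$.

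If $Y\to T$ is generically finite, then $A$ is big on $Y$, and some $mA-H$ has a nonzero section. We take for $Y^\circ$ the complement of its zeros, and get $h\le mb$. If the general fiber of $Y\to T$ is a union of lines, then $Y\subset\G\times L_X$ and no lift lies in $Y$.

Otherwise, the components of the general fiber all have the same geometric genus $q\ge2$. By stable reduction, there are a generically finite surjection $T'\to T$ from a projective variety and a family of stable curves $Y'\to T'$ of genus $q$, such that $Y'$ is birational over $T'$ to a component $Y_1$ of $Y\times_TT'$ dominating $Y$. Let $Y''$ be a common resolution of $Y'$ and $Y_1$, and $\omega$ the pullback to $Y''$ of the relative dualizing class of $Y'$. Since $\omega$ has positive degree on the generic fiber and $A$ is big on $T'$, there are $m_1,m_2>0$ such that $m_1\omega+m_2A-H$ has a nonzero section on $Y''$.

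Choose a divisor in some $|m_3A|$ on $T$ outside of which $T'\to T$ is finite \'etale and $Y'\to T'$ is smooth. Take $Y^\circ$ lying over the complement of this divisor, and so small that, above it, $Y''$ is isomorphic to $Y_1$ and the chosen section has no zeros.

Let $C\to Y$ meet $Y^\circ$. Let $C'$ be the normalization of a component of $C\times_YY_1$ dominating $C$, and $\nu$ its degree over $C$. It lifts to $Y''$, and
\[
\nu h\le m_1\,(\omega\cdot C')+m_2\nu b.
\]
Outside a set of at most $m_3b$ points of $C$, the cover $C'\to C$ is \'etale and the stable family $Y'\times_{T'}C'$ is smooth. If $s$ is the number of points of $C'$ above this set, the Hurwitz formula gives $2g(C')-2+s\le\nu(\gamma+m_3b)$. We apply \eqref{eq:tan} to the minimal resolution of this family, which is crepant, and to the section defined by $C'$. This yields $\omega\cdot C'\le(2q-1)\nu(\gamma+m_3b)$, and the required bound follows.

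For the last statement, take for $\cK$ the bundle of linear forms vanishing on $\cS$.
\end{proof}

\section{Osculating lines and planes}\label{sec:osc}

This section treats the invariant families whose conormal spaces are concentrated on a line or on a plane. We keep the notation of Section \ref{sec:conormal}, and assume that $X=X_f$, $C$ and $\gamma$ are as in Section \ref{sec:height}, with $X$ smooth. The constants implied by the notation $O(\gamma)$ depend only on $X$. For a line $\ell$ through $p$, let $E_\ell$ be the part of $E$ with support in $\ell$.

\begin{proposition}\label{prop:line}
Suppose that at a general point of $\cY$ there is a line $\ell$ through $p$ with $\dim E_\ell\ge\kappa+1$. Then $h\le d\gamma$.
\end{proposition}

\begin{proof}
The spaces $E_\ell$ for two distinct lines meet trivially. By \eqref{eq:range}, the line $\ell$ is thus unique, and it defines an equivariant rational map. We take $\Lambda=\ell$, so that $a=1$ and $e\ge\kappa+1$.

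Contraction by a nonzero linear form on $\ell$ vanishing at $p$ is injective on $D_d(\ell)/\langle p^d\rangle$. Hence Lemma \ref{lem:beta}(3) reads $e\delta\le n-2-e+\delta$. Since $n-2-e\le\kappa\le e-1$, we get $\delta\le1$, and so
\[
j:=\dim N=e+n-1-\delta\ge d-2.
\]
On the other hand, $Z'$ is a cone, so $\wt N$ annihilates $f|_\ell$. This form is nonzero because $p(C)\not\subset L_X$. Thus $j\le d-1$.

Let $F\subset N$. If no nonzero form of degree $j$ on $\ell$ kills $\wt F$, then $r_j(F)=j\ge\dim F$. Otherwise, $r_j(F)\ge\dim F$ by Lemma \ref{lem:finite}. Lemma \ref{lem:slope} with $\lambda=1$ then gives
\[
\deg\cN\le\deg\cQ_j(\cS)=jh-\binom{j+1}{2}\sigma.
\]
Since $2n-2-e+\delta=3n-3-j$, the inequality \eqref{eq:second} becomes
\[
\gamma\ge(d-2-j)h+\Big(\binom{j+1}{2}+j-3n+3\Big)\sigma.
\]
We have $h\le d\sigma$ by Lemma \ref{lem:bezout}. For both $j=d-2$ and $j=d-1$, we deduce that $\gamma\ge\big(\binom d2-3n+2\big)\sigma$. This coefficient is at least $(n^2-3n+6)/2\ge1$, and so $h\le d\sigma\le d\gamma$.
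\end{proof}

\begin{proposition}\label{prop:plane}
Suppose that $n-2=2\kappa+1$ and that, at a general point of $\cY$, the support of $E$ is a plane and $\dim E_\ell\le\kappa$ for every line $\ell$ through $p$. Then $h=O(\gamma)$.
\end{proposition}

Its proof relies on three lemmas, in which these hypotheses are in force. We take for $\Lambda$ the support of $E$, so that $a=2$ and $e=n-2$. Note that $2d=3n-1$ and $d=3\kappa+4\ge7$.

\begin{lemma}\label{lem:delta}
If $\delta>0$, then $h\le\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:beta}(3), the maps $\xi\mapsto\xi G$, for $G\in E$, send $\Xi$ into a fixed space of dimension at most $\dim\Xi$. Hence they fail to be injective at least along a hypersurface of $\P(E)=\P^{2\kappa}$. For such a $G$, some nonzero linear form on $\Lambda$ vanishing at $p$ kills $G$, that is, $G$ lies in some $E_\ell$. The union of the spaces $\P(E_\ell)$ has dimension at most $\kappa$. Thus $2\kappa-1\le\kappa$. It follows that $\kappa=1$, $n=5$ and $d=7$, and that $E_\ell\ne0$ for infinitely many lines $\ell$.

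Define the order of $G$ as the least $k$ such that $G$ annihilates the forms of multiplicity greater than $k$ at $p$. If $G\in E_\ell$ has order $k$, then its symbol in $\Sym^k(\Lambda/p)$ is the $k$th power of the direction of $\ell$. Some order $k\ge1$ occurs for infinitely many lines, and any $k+1$ of the corresponding elements are linearly independent. Hence $k\le2$. If $k=1$, then Lemma \ref{lem:beta}(1) shows that $X$ is singular at $p$. Thus $k=2$, and $E$ is spanned by elements of order $2$.

The functionals of order at most $2$ form a subbundle of $D_d\otimes\cO_C$ isomorphic to $D_2\otimes\cO(2-d)$. It contains the preimage of $\cE$, which has rank $4$. Hence $\deg\cE\le dh-4(d-2)h<0$, and we conclude by \eqref{eq:first}.
\end{proof}

We may now assume that $\delta=0$. Then $\dim N=3n-6=2d-5$, and \eqref{eq:second} gives
\begin{equation}\label{eq:plane}
\gamma\ge(d-3)h-n\sigma-\deg\cN.
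\end{equation}

\begin{lemma}\label{lem:lines}
Let $\ell\subset\Lambda$ be a line. Then $\wt N\cap D_d(\ell)$ has dimension at most $d-2$ if $p\in\ell$, and at most $d-1$ otherwise.
\end{lemma}

\begin{proof}
If $p\in\ell$, then Lemma \ref{lem:beta}(2) bounds this dimension by $1+\kappa+(n-2)=d-2$.

Let $p\notin\ell$, and suppose that the annihilator of $\wt N\cap D_d(\ell)$ among the forms of degree $d$ on $\ell$ has dimension at most $1$. Every linear form on $\ell$ is the restriction of one vanishing at $p$. By Lemma \ref{lem:beta}(1), this annihilator contains all the multiples of $\partial_wf|_\ell$ by linear forms, for each $w\in\Lambda$. Hence these derivatives vanish on $\ell$. Then $X$ contains the conic $2\ell\subset\Lambda$, contradicting Lemma \ref{lem:general}.
\end{proof}

Set $\lambda_2=(d-3)/2$ and $\lambda_3=(2d-5)/6$. Both numbers are greater than $1$.

\begin{lemma}\label{lem:hall}
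Let $j\in\{2,3\}$ and $F\subset N$. Suppose that $\wt F$ is killed by a nonzero quadratic form $q$ on $\Lambda$, and by a form of degree $j$ on $\Lambda$ not divisible by $q$. Then $\dim F\le\lambda_j\,r_j(F)$.
\end{lemma}

\begin{proof}
Let $J$ be the space of the forms of degree $j$ on $\Lambda$ that kill $\wt F$. Its greatest common divisor is a proper divisor of $q$. If it is constant, then $q$ and a general element of $J$ form a regular sequence, and $\dim F\le r_j(F)$ by Lemma \ref{lem:finite}.

Otherwise $J=lJ'$, where $l$ defines a line $\ell$ and $J'$ has no common factor. Let $k$ be the codimension of $J'$ among the forms of degree $j-1$. Then $r_j(F)=j+k$. Moreover $k\le j-1$, because $J'$ strictly contains the multiples of $q/l$. The space $l\ct\wt F$ is killed by $q/l$ and by $J'$, so it has dimension at most $k$ by Lemma \ref{lem:finite}. The kernel of the contraction by $l$ on $D_d(\Lambda)$ is $D_d(\ell)$.

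If $k=0$, then $p\in\ell$, and Lemma \ref{lem:lines} gives $\dim F\le d-3\le j\lambda_j$. If $k\ge1$, the same lemma gives $\dim F\le d-2+k$. It remains to note that
\[
d-1\le3\lambda_2,\qquad d-1\le4\lambda_3\qquad\text{and}\qquad d\le5\lambda_3,
\]
since $d\ge7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Suppose first that no nonzero quadratic form on $\Lambda$ kills $\wt N$. We claim that $\dim F\le\lambda_2r_2(F)$ for all $F\subset N$. If $r_2(F)=5$, this holds because $2d-5\le5\lambda_2$. If $r_2(F)=4$, then $F\ne N$ and so $\dim F\le2d-6=4\lambda_2$. If $r_2(F)\le3$, it follows from Lemma \ref{lem:hall}.

The bundle $\cQ_2(\cS)$ has rank $5$, degree $2h-4\sigma$, and slopes at least $-2\sigma$. Lemma \ref{lem:slope} with $m=-2\sigma$ gives
\[
\deg\cN\le\lambda_2(2h+6\sigma)-2(2d-5)\sigma=(d-3)h-(d-1)\sigma.
\]
By \eqref{eq:plane} we get $\gamma\ge\kappa\sigma$, and so $h=O(\gamma)$ by Proposition \ref{prop:height}.

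Suppose now that a nonzero quadratic form $q$ on $\Lambda$ kills $\wt N$. It vanishes at $p$. It is unique up to a scalar by Lemma \ref{lem:hall}, since $2d-5>3\lambda_2$. Hence it defines a line subbundle $\cG\subset\Sym^2\cS^*$, and a family of conics $\Sigma\subset\P(\cS)$ containing the section $p$. Set
\[
\theta=H^2\cdot\Sigma=2\sigma-\deg\cG.
\]
Lemma \ref{lem:bezout}, applied to a component of $\Sigma$, gives $h\le d\theta$. It gives $h\le d\theta/2$ when $q$ has rank $1$.

The quotient $\Sym^3\cS^*/(\cG\otimes\cS^*)$ is a bundle of rank $7$ and degree $9\sigma-3\deg\cG=3\sigma+3\theta$. Let $\cB\subset\cQ_3(\cS)$ be the quotient of its dual by $\cO(-3)$. It has rank $6$ and degree $3(h-\sigma-\theta)$, and it contains the contractions of $\cN$. We have $\dim N=6\lambda_3$, and Lemma \ref{lem:hall} applies to every $F\subset N$ with $r_3(F)<6$. Thus Lemma \ref{lem:slope} gives $\deg\cN\le(d-\frac52)(h-\sigma-\theta)$. By \eqref{eq:plane},
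\begin{equation}\label{eq:theta}
\gamma\ge-\frac h2+\Big(d-\frac52\Big)\theta+\Big(\kappa-\frac32\Big)\sigma.
\end{equation}

If $\kappa\ge2$, then $\gamma\ge\frac{d-5}{2d}\,h$ and we are done. Let then $\kappa=1$, so that $d=7$.

If $q$ has rank at least $2$, it induces a nonzero morphism $\wedge^2\cS\to\wedge^2\cS^*\otimes\cG^{-2}$. The slopes of $\wedge^2\cS\simeq\cS^*\otimes\det\cS$ are at least $-\sigma$. Hence $\deg\cG\le\sigma$, that is, $\sigma\le\theta$. Then \eqref{eq:theta} gives $\gamma\ge-h/2+4\theta\ge h/14$.

If $q$ has rank $1$, we apply Lemma \ref{lem:slope} to $\cE$ and $\cQ_1(\cS)$ with $\lambda=3/2$. This is allowed because $\dim E=3$ and $\dim E_\ell\le1$ for all $\ell$. We get $\deg\cE\le\frac32(h-\sigma)$, and so $\sigma\le(h+2\gamma)/3$ by \eqref{eq:first}. As $\theta\ge2h/7$, the inequality \eqref{eq:theta} gives $\frac43\gamma\ge(\frac97-\frac12-\frac16)h=\frac{13}{21}h$, completing the proof.
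\end{proof}

\section{The genus bound}\label{sec:proof}

We can now treat an arbitrary invariant family. The following statement contains the ``if'' part of Theorem \ref{thm:main}. The notation is that of Section \ref{sec:osc}.

\begin{theorem}\label{thm:bound}
Under the assumption \eqref{eq:range}, we have $h=O(\gamma)$.
\end{theorem}

We first deal with a borderline case, which only occurs on the septic fourfold.

\begin{lemma}\label{lem:septic}
Let $n=5$ and $d=7$. Suppose that, at a general point of $\cY$, we have $r_1(E)=3$ and $\dim F\le r_1(F)$ for all $F\subset E$. Let $\cS$ be the family of the supports of $E$ along $C$, and suppose that $\sigma=O(\gamma)$. Then $h=O(\gamma)$.
\end{lemma}

\begin{proof}
We may assume that $h/\gamma$ exceeds any given constant depending on $X$. Take for $\Lambda$ the support of $E$. By \eqref{eq:second},
\[
\deg\cN\ge3h-O(\gamma).
\]
Set $\cQ=\cQ_1(\cS)$. It has rank $3$, degree $h-\sigma$, and slopes at least $-\sigma$. By Lemma \ref{lem:beta}(2), $\dim F\le3r_1(F)$ for all $F\subset N$. Lemma \ref{lem:slope} shows that the nonnegative integer-valued function $3\rk(\cQ_{\ge t})-\rk(\cN_{\ge t})$ has integral $O(\gamma)$ over $[-\sigma,\infty)$. Hence there is a constant $c_1$ such that every interval of length $c_1\gamma$ in $(0,\infty)$ contains a number $t$ with
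\begin{equation}\label{eq:equal}
\rk(\cN_{\ge t})=3\rk(\cQ_{\ge t}).
\end{equation}

Let $\mu=\mu_{\max}(\cQ)\ge(h-\sigma)/3$, and choose such a $t$ in $[\mu-c_1\gamma,\mu]$. The bundle $\cF=\cN_{\ge t}$ has rank at least $3$. Suppose that $t>h/3$. Then $r_1(\cF)\le2$ by \eqref{eq:growth}, and we apply Lemma \ref{lem:ann} with $k=1$ and $\eta=c_1\gamma$. Its first alternative gives $h=O(\gamma)$ by Proposition \ref{prop:height}. Its second one gives $3t\le\deg\cF\le h+O(\gamma)$. So in all cases we may assume that $\mu\le h/3+O(\gamma)$. Then all the slopes of $\cQ$ are $h/3+O(\gamma)$.

Choose now $t$ in $[\mu_{\min}(\cQ)-c_1\gamma,\mu_{\min}(\cQ)]$ satisfying \eqref{eq:equal}. Then $t=h/3+O(\gamma)$, and $\cF=\cN_{\ge t}$ has rank $9$. By \eqref{eq:growth}, $r_2(\cF)\le6$. We apply Lemma \ref{lem:ann} with $k=2$ and $\eta=\mu-t=O(\gamma)$. In the first alternative, we conclude by Proposition \ref{prop:height}. In the second one,
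\[
3h-O(\gamma)\le9t\le\deg\cF\le2h+O(\gamma),
\]
and again $h=O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Propositions \ref{prop:line} and \ref{prop:plane}, we may assume that, at a general point of $\cY$,
\begin{equation}\label{eq:hall}
\dim F\le\kappa\,r_1(F)\qquad\text{for all }F\subset E.
\end{equation}
Indeed, $\dim E\le2\kappa+1\le3\kappa$. Hence a subspace violating \eqref{eq:hall} either has a line as its support, or is the whole of $E$, has dimension $2\kappa+1$ and has a plane as its support.

We apply Lemma \ref{lem:slope} to $\cE$ and $\cQ_1$, with $\lambda=\kappa$ and $m=0$. Together with \eqref{eq:first}, it shows that the nonnegative integer-valued function
\[
u(t)=\kappa\rk((\cQ_1)_{\ge t})-\rk(\cE_{\ge t})
\]
has integral at most $\gamma$ over $[0,\infty)$. Hence $u(t)=0$ for some $t\in(0,2\gamma]$. Set $a=\rk((\cQ_1)_{\ge t})$. The preimage of $(\cQ_1)_{\ge t}$ in $V\otimes\cO_C$ is a family $\cS$ of $a$-planes with
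\[
\sigma=\deg(\cQ_1/(\cQ_1)_{\ge t})\le2n\gamma\qquad\text{and}\qquad\kappa a=\rk(\cE_{\ge t})\le n-2.
\]

If $a=0$, then $h=\sigma$. If $a=1$ or $a=2$, we conclude by Proposition \ref{prop:height}. If $a\ge3$, then \eqref{eq:range} forces $a=3$, $\kappa=1$, $n=5$ and $\cE=\cE_{\ge t}$. In this case the supports of $E$ lie in $\cS$, and they coincide with it by \eqref{eq:hall}. Thus Lemma \ref{lem:septic} applies.
\end{proof}

The converse comes from the existence of conics, which is well known. We give the argument because we need a conic that avoids the lines.

\begin{proposition}\label{prop:conic}
If $n+2\le d\le(3n-2)/2$, then a general hypersurface $X$ of degree $d$ contains a smooth conic disjoint from $L_X$.
\end{proposition}

\begin{proof}
The pairs $(f,\Gamma)$, with $\Gamma$ a smooth conic on which $f$ vanishes, form a vector bundle $I$ over the variety of smooth conics. Let $\Gamma$ be defined by a quadratic form $q$ and linear forms $y_1,\dots,y_{n-2}$, and write $f=qP_0+\sum_iy_iP_i$. Identify $\Gamma$ with $\P^1$. The projection $I\to S_d$ is a submersion at $(f,\Gamma)$ if the map
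\[
H^0(\cO_{\P^1}(4))\oplus H^0(\cO_{\P^1}(2))^{\oplus(n-2)}\longrightarrow H^0(\cO_{\P^1}(2d))
\]
given by the restrictions of the $P_i$ is surjective. These restrictions are arbitrary, and $5+3(n-2)\ge2d+1$. Hence surjectivity is achieved with suitable monomials, and $I$ dominates $S_d$.

The lines that meet $\Gamma$ and do not lie in its plane depend on $n$ parameters, and each imposes $d>n$ conditions on the forms vanishing on $\Gamma$. The lines in its plane depend on $2$ parameters, and each imposes $d-1>2$ conditions. Hence, for a general point $(f,\Gamma)$ of the irreducible variety $I$, no line of $X_f$ meets $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $2d<3n-1$, the conic of Proposition \ref{prop:conic} violates \eqref{eq:hyp}.

Suppose that $2d\ge3n-1$. For each pair $(h,g)$ satisfying the hypothesis of Lemma \ref{lem:family}, fix an invariant family as in that lemma. A very general $f$ is general for each of these countably many families. Moreover, every integral curve in $X=X_f$ not contained in $L_X$ has its degree and genus given by one of these pairs.

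By Theorem \ref{thm:bound}, there is a constant $c>0$, depending only on $X$, such that each of these pairs satisfies $h\le c\gamma$ for all $\gamma>0$ with $\gamma\ge2g-2$. Letting $\gamma$ tend to $0$ rules out $g\le1$. Taking $\gamma=2g-2$ then gives \eqref{eq:hyp} with $\varepsilon=1/c$.
\end{proof}

\begin{thebibliography}{Dem97}

\bibitem[Cle86]{Cle}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[ClR04]{ClR}
H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem[CR19]{CR19}
I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\P^3$}, Adv. Math. \textbf{350} (2019), 1314--1323.

\bibitem[CR22]{CR22}
I.~Coskun and E.~Riedl, \emph{Clustered families and applications to Lang-type conjectures}, Proc. Lond. Math. Soc. (3) \textbf{125} (2022), 1353--1376.

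\bibitem[Cot14]{Cot}
E.~Cotterill, \emph{Rational curves of degree 16 on a general heptic fourfold}, J. Pure Appl. Algebra \textbf{218} (2014), 121--129.

\bibitem[Dem97]{Dem}
J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., vol.~62, Part 2, Amer. Math. Soc., 1997, pp.~285--360.

\bibitem[Ein88]{Ein}
L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[HM98]{HM}
J.~Harris and I.~Morrison, \emph{Moduli of curves}, Grad. Texts in Math., vol.~187, Springer, 1998.

\bibitem[Kin94]{Kin}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Lan86]{Lan}
S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986), 159--205.

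\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. II}, Springer, 2004.

\bibitem[LZ26]{LZ}
S.~Lou and J.~Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, e-print arXiv:2609.15628, 2026.

\bibitem[Pac03]{Pac03}
G.~Pacienza, \emph{Rational curves on general projective hypersurfaces}, J. Algebraic Geom. \textbf{12} (2003), 245--267.

\bibitem[Pac04]{Pac04}
G.~Pacienza, \emph{Subvarieties of general type on a general projective hypersurface}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2649--2661.

\bibitem[RY20]{RY}
E.~Riedl and D.~Yang, \emph{Rational curves on general type hypersurfaces}, J. Differential Geom. \textbf{116} (2020), 393--403.

\bibitem[Tan95]{Tan}
S.-L. Tan, \emph{Height inequality of algebraic points on curves over functional fields}, J. Reine Angew. Math. \textbf{461} (1995), 123--135.

\bibitem[Voi96]{Voi}
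C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213; correction, \textbf{49} (1998), 601--611.

\bibitem[Yeo22]{Yeo}
W.~Yeong, \emph{Algebraic hyperbolicity of very general hypersurfaces in products of projective spaces}, e-print arXiv:2203.01392, 2022.

\end{thebibliography}

\end{document}
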